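# The image of the crystal embedding for generalized Kac–Moody algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeong, Kang, Kashiwara and Shin embed the crystals $B(\infty)$ and $B(\lambda)$ of a quantum generalized Kac–Moody algebra in a lattice attached to an infinite sequence of indices. We determine the image by explicit inequalities, for every integral Borcherds–Cartan matrix, every sequence and every highest weight. No positivity or ampleness assumption is needed. As a consequence, the Berenstein–Zelevinsky trail formulas extend to all Kac–Moody algebras. We also prove Kanakubo's conjecture on polyhedral and monomial realizations.

## 1. Introduction

### 1.1 The problem

Let $I$ be finite or countable, and let $A=(a_{ij})_{i,j\in I}$ be an integral Borcherds–Cartan matrix. Thus $a_{ii}=2$ ($i$ is *real*) or $a_{ii}\le0$ ($i$ is *imaginary*). For $i\ne j$ we have $a_{ij}\le 0$, and $a_{ij}=0$ if and only if $a_{ji}=0$.

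Fix a sequence $\mathbf i=(i_1,i_2,\dots)$ in which every index occurs infinitely often. The position $k$ has *colour* $i_k$, and is called real or imaginary accordingly. Let $k^+$ and $k^-$ be the next and previous positions of the same colour, with $k^-=0$ if there is none.

Let $X$ be the lattice of finitely supported integer sequences, with basis $\mathbf e_1,\mathbf e_2,\dots$. Let $\lambda=(\lambda_i)\in(\mathbb Z_{\ge0}\cup\{\infty\})^I$. For $x\in X$ put
$$
\sigma_k(x)=\sum_{l>k}a_{i_k,i_l}x_l+\begin{cases}x_k&k\text{ real},\\0&k\text{ imaginary},\end{cases}
\qquad
\tau_i(x)=-\lambda_i+\sum_{l\ge1}a_{i,i_l}x_l .
$$
Among the positions $k$ of colour $i$, let $p$ be the smallest one maximizing $\sigma_k(x)$. Draw an arrow
$$
x\xrightarrow{\ i\ }x+\mathbf e_p\qquad\text{if}\quad\sigma_p(x)>\tau_i(x).
$$
Let $\Sigma(\lambda)$ be the set of points reachable from $0$ along arrows. Write $\Sigma(\infty)$ when all $\lambda_i=\infty$.

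For even symmetrizable $A$, the main results of [JKKS] give strict embeddings
$$
B(\infty)\hookrightarrow B(\mathbf i),\qquad B(\lambda)\hookrightarrow B(\mathbf i)\otimes T_\lambda\otimes C
$$
(Theorem 3.1, Proposition 3.2 and Theorem 4.2 there). By [JKKS, Examples 2.16 and 2.17], the operators $\tilde f_i$ on the targets are the arrows above, with $\lambda_i=\langle h_i,\lambda\rangle$. So the images are $\Sigma(\infty)$ and $\Sigma(\lambda)$. Those theorems identify the images only as connected components. The problem is to say which sequences belong to them.

### 1.2 Previous results

For Kac–Moody algebras the embedding is due to Kashiwara [K1]. The theory of [JKKS] has since been extended to non-symmetrizable matrices [JL] and to Borcherds–Bozec algebras [FKKT]. The best results on the image that I know of are the following.

* Nakashima–Zelevinsky [NZ] and Nakashima [N] give linear inequalities for Kac–Moody algebras under a *positivity assumption* on $\mathbf i$, and an *ampleness assumption* in the case of $B(\lambda)$. Positivity can fail already in type $A_3$ [N]. Shin [S1, S2] extends this conditional method to generalized Kac–Moody algebras and applies it to ranks 2 and 3 and to the Monster algebra.
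* For reduced words in symmetrizable Kac–Moody type, Littelmann [L] shows that the image is the set of lattice points of a cone, and tests membership by a piecewise-linear recursion.
* Berenstein–Zelevinsky [BZ] give linear inequalities indexed by *trails* in finite type. Joseph [J] extends the trail formula for $\varepsilon_i^*$ to Kac–Moody algebras, assuming the conjectural absence of "false trails".
* For *adapted* sequences, Kanakubo–Nakashima [KN] prove positivity in classical finite types. Kanakubo [Ka, Conjecture 4.1] conjectures that monomial crystals give the inequalities in every symmetrizable Kac–Moody type. He proves this in classical finite types, classical affine types and rank 2.

### 1.3 The main theorem

Let $R_N=\mathbb Q[t_1^{\pm1},\dots,t_N^{\pm1}]$. For a linear form $\varphi=\sum\varphi_lx_l$ with integer coefficients, write $t^\varphi=\prod t_l^{\varphi_l}$. For a Laurent polynomial $Q$ put
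$$
[Q](x)=\min\{\varphi(x): t^\varphi\text{ occurs in }Q\},\qquad [0]=+\infty .
$$
Thus $[Q](x)\ge0$ is a finite system of linear inequalities.

For real $i$, define a derivation of $R_N$ by
$$
D_i^{(N)}=\sum_{k\le N,\ i_k=i}\Big(\prod_{k<l\le N}t_l^{-a_{i,i_l}}\Big)\frac{\partial}{\partial t_k}.
$$
Put $T_N=\exp\big(t_N^{-1}D_{i_N}^{(N-1)}\big)$ if $N$ is real, and $T_N=\mathrm{id}$ if $N$ is imaginary. For $k\le N$ define
$$
Z_k^{(N)}=T_N\cdots T_{k+1}(t_k),
$$
and, if $k$ is imaginary,
$$
W_k^{(N)}=T_N\cdots T_{k+1}(w_k),\qquad w_k=\prod_{k^-<l<k}t_l^{-a_{i_k,i_l}} .
$$
Finally, for real $i$, prepend to $\mathbf i$ a letter $i_0=i$ with variable $t_0$. Form $Z_0^{(N)}$ for this longer sequence, and put
$$
Y_i^{(N)}=Z_0^{(N)}-t_0 .
$$
Section 2 shows that all these exponentials are finite sums, and that $Z_k^{(N)}$ (for $k\ge1$), $W_k^{(N)}$ and $Y_i^{(N)}$ lie in $R_N$.

Call an imaginary position $k$ *exempt* if $k^-=0$ and $\lambda_{i_k}>0$.

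**Theorem A.** *Let $A$, $\mathbf i$ and $\lambda$ be arbitrary, and let $x\in X$ be supported in $\{1,\dots,N\}$. Then $x\in\Sigma(\lambda)$ if and only if:*

* **(a)** $[Z_k^{(N)}](x)\ge0$ *for $1\le k\le N$;*
* **(b)** $\lambda_i+[Y_i^{(N)}](x)\ge0$ *for every real $i$;*
* **(c)** $[W_k^{(N)}](x)>0$ *for every non-exempt imaginary $k\le N$ with $x_k>0$.*

What is new is that there is no hypothesis. The matrix need not be symmetrizable, and the sequence need not be reduced, adapted or positive. We also prove two results for Kac–Moody algebras.

* **Theorem B** (Section 5) gives the trail formulas in every Kac–Moody type, without Joseph's hypothesis.
* **Theorem C** (Section 6) proves that every adapted sequence satisfies the positivity assumption, and that Kanakubo's conjecture holds.

We do not claim that the inequalities are irredundant, and we do not prove the absence of false trails.

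**Sources of ideas.** Cutting out a crystal by tropicalizing a function is an idea of Berenstein–Kazhdan [BK]. Our derivations are infinitesimal unipotent actions in their sense, and resemble the screening operators of [FR]. Induction along crystal arrows follows [NZ], and strict conditions at imaginary positions appear in [S1]. Section 6 is modelled on Nakajima's graded quiver varieties [Nj] and the modulated graphs of Dlab–Ringel [DR].

## 2. The Laurent polynomials

When passing from $N-1$ to $N$, write $t=t_N$, $D_i=D_i^{(N-1)}$ and $D_i'=D_i^{(N)}$. Extend $D_i$ to $R_N$ by $D_it=0$. Then
$$
D_i'=t^{-a_{i,i_N}}D_i+\delta_{i,i_N}\partial_t. \tag{1}
$$

**Lemma 1.** *Let $i\ne j$ be real and put $a=-a_{ji}$. Then $(\operatorname{ad}D_i^{(N)})^{a+1}D_j^{(N)}=0$.*

*Proof.* Use induction on $N$; the case $N=0$ is trivial.

If $i_N\notin\{i,j\}$, both derivations are multiplied by powers of $t$, which they kill. So the relation persists.

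If $i_N=j$, then $D_i'=t^bD_i$ with $b=-a_{ij}$, and $D_j'=t^{-2}D_j+\partial_t$. By induction, $(\operatorname{ad}D_i')^{a+1}$ kills the first summand. It kills the second because $[D_i',\partial_t]=-bt^{b-1}D_i$ commutes with $D_i'$, and vanishes when $a=0$.

If $i_N=i$, put $\nu=\operatorname{ad}D_i$ and let $U$ be the span of the $\nu^rD_j$. By induction $\nu^{a+1}=0$ on $U$. On $\mathbb Q[t^{\pm1}]\otimes U$ we have
$$
\operatorname{ad}D_i'=\partial_t+t^{-2}\nu=e^{\nu/t}\,\partial_t\,e^{-\nu/t}.
$$
Now $e^{-\nu/t}D_j'=t^ae^{-\nu/t}D_j$ is a polynomial in $t$ of degree at most $a$. So it is killed by $\partial_t^{a+1}$. ∎

Let $\mathcal A_N\subset R_N$ consist of the elements that, for each real $i$, are killed by some power of $D_i^{(N)}$. It is a subalgebra by the Leibniz rule. It is stable under every $D_j^{(N)}$, by Lemma 1 and the operator identity
$$
P^nP'=\sum_r\binom nr\big((\operatorname{ad}P)^rP'\big)P^{n-r}.
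$$

**Lemma 2.** *The operator $T_N$ maps $\mathcal A_{N-1}$ into $\mathcal A_N$. If $N$ is real, its image is killed by $D_{i_N}^{(N)}$. Moreover $t_k\in\mathcal A_k$, and $w_k\in\mathcal A_k$ for imaginary $k$.*

*Proof.* For imaginary $N$ the first claim follows from (1). Let $m=i_N$ be real and $Q\in\mathcal A_{N-1}$. Then
$$
T_NQ=\sum_{r\ge0}t^{-r}D_m^rQ/r!
$$
is a finite sum, and it is killed by $D_m'=t^{-2}D_m+\partial_t$. Its coefficients $D_m^rQ$ lie in $\mathcal A_{N-1}$. So by (1), it is also killed by a power of $D_i'$ for each real $i\ne m$.

The monomials $t_k$ and $w_k$ are products of imaginary variables, which every derivation kills, and monomials
$$
M_N=\prod_{h<l\le N,\ i_l=i}t_l\qquad(i\text{ real},\ h\le N)
$$
taken with $N=k$. Clearly $D_j^{(N)}M_N=0$ for $j\ne i$. We check that $(D_i^{(N)})^2M_N=0$ by induction on $N$, starting from $M_h=1$. The step is immediate if $i_N\ne i$. If $i_N=i$, then (1) gives
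$$
D_i'(tM_{N-1})=M_{N-1}+t^{-1}D_iM_{N-1},\qquad (D_i')^2(tM_{N-1})=t^{-3}D_i^2M_{N-1}=0 .\qquad ∎
$$

Lemma 2 applies equally to the sequence with a prepended letter. Hence the polynomials of Section 1.3 are well defined.

**Lemma 3.** *Let $Q^{(N)}$ denote $Z_k^{(N)}$ (with $k\ge0$) or $W_k^{(N)}$.*

1. *For $N>k$, every monomial of $Q^{(N-1)}$ occurs in $Q^{(N)}$. The two polynomials are equal if $N$ is imaginary.*
2. *Imaginary variables occur in $Q^{(N)}$ only with nonnegative exponents.*
3. *Every monomial of $W_k^{(N)}$ other than $w_k$ has positive $t_k$-exponent.*
4. *$Y_i^{(N)}$ does not involve $t_0$. If $q\ge1$ is the first position of colour $i$, then $Y_i^{(N)}=0$ for $N<q$, and $Y_i^{(q)}=t_q^{-1}\prod_{1\le l<q}t_l^{-a_{i,i_l}}$.*

*Proof.* (1) The terms added by $T_N$ have negative $t_N$-exponent.

(2) The starting monomials and the coefficients of the derivations have this property, and imaginary variables are never differentiated.

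(3) Let $S$ be the ring of Laurent polynomials that are polynomial in $t_k$. For $m$ real and $N\ge k$, the derivation $D_m^{(N)}$ preserves $t_kS$. It also sends $w_k$ into $t_kS$. Indeed, if $a_{m,i_k}=0$, then $w_k$ contains no variable of colour $m$. Otherwise the coefficient of each $\partial/\partial t_l$ with $l<k$ contains a positive power of $t_k$. Hence $W_k^{(N)}\in w_k+t_kS$ by induction.

(4) The coefficients of the derivations do not involve $t_0$, which gives the first claim. The operators $T_1,\dots,T_{q-1}$ fix $t_0$. The operator $T_q$ is the exponential of $t_q^{-1}\big(\prod_{1\le l<q}t_l^{-a_{i,i_l}}\big)\partial/\partial t_0$. ∎

## 3. Invariance along real arrows

The next lemma links the derivations to the crystal operators. It needs no positivity of coefficients.

**Lemma 4.** *Let $i$ be real and let $Q\in R_N$ satisfy $D_i^{(N)}Q=0$. Let $x\in X$, and let $p$ be the smallest position maximizing $\sigma_k(x)$ among those of colour $i$. Then $[Q](x+\mathbf e_p)=[Q](x)$.*

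*Proof.* We may assume $Q\ne0$ and $p\le N$. Put $z=x+\theta\mathbf e_p$ with $0<\theta<1$, so that $\sigma_p(z)=\sigma_p(x)+\theta$. For other positions $k$ of colour $i$,
$$
\sigma_k(z)=\sigma_k(x)+2\theta\le\sigma_p(x)-1+2\theta\quad(k<p),\qquad \sigma_k(z)\le\sigma_p(x)\quad(k>p).
$$
Hence $\sigma_k(z)<\sigma_p(z)$ in both cases.

Let $\bar\sigma_k$ be $\sigma_k$ with the variables beyond $x_N$ omitted. By definition,
$$
D_i^{(N)}t^\varphi=\sum_{k\le N,\ i_k=i}\varphi_k\,t^{\varphi-\bar\sigma_k}.
$$
Suppose that $t^\varphi$ occurs in $Q$ and $\varphi_p\ne0$. The term $t^{\varphi-\bar\sigma_p}$ must cancel in $D_i^{(N)}Q$. So $Q$ contains $t^{\varphi'}$, where
$$
\varphi'=\varphi+\bar\sigma_k-\bar\sigma_p=\varphi+\sigma_k-\sigma_p
$$
for some $k\le N$ of colour $i$ with $k\ne p$. Then $\varphi'(z)<\varphi(z)$.

Thus the minimum defining $[Q](z)$ can be taken over the exponents with $\varphi_p=0$. It is therefore independent of $\theta\in(0,1)$. Continuity gives the result. ∎

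We refer to the conditions of Theorem A as the conditions *of level $N$*. They make sense for every $x\in X$.

**Lemma 5.** *Let $x\xrightarrow{m}y$ be an arrow, with $m=i_N$ real. For $1\le k<N$, the functions $[Z_k^{(N)}]$ and $[W_k^{(N)}]$ take the same values at $x$ and $y$. Condition (b) of level $N$ holds at $x$ if and only if it holds at $y$.*

*Proof.* The first claim follows from Lemmas 2 and 4.

For the second, fix a real $i$ with $\lambda_i<\infty$ and prepend $i_0=i$. Extend $x,y$ to $\hat x,\hat y$ by giving both the zeroth coordinate $-\lambda_i$. Then $\sigma_0(\hat x)=\tau_i(x)$.

Write $y=x+\mathbf e_p$. The position $p$ is still the smallest maximizer of colour $m$ for $\hat x$. This is clear if $m\ne i$, and for $m=i$ it is the arrow condition $\sigma_p(x)>\tau_i(x)$. Lemmas 2 and 4, applied to $Z_0^{(N)}=t_0+Y_i^{(N)}$, give
$$
\min\big(-\lambda_i,[Y_i^{(N)}](x)\big)=\min\big(-\lambda_i,[Y_i^{(N)}](y)\big).
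$$
The claim follows. ∎

## 4. Proof of Theorem A

For imaginary $k$ write $w_k=t^{\psi_k}$. If $x\ge0$ and $k$ is imaginary, then $\sigma_k(x)\le0$, with equality for large $k$.

### Necessity

We show that every point of $\Sigma(\lambda)$ satisfies (a), (b) and (c) at *every* level $N$, together with

* **(d)** $[W_k^{(N)}](x)\ge0$ for all imaginary $k\le N$.

All these conditions hold at $0$. Suppose they hold at $x\in\Sigma(\lambda)$, and let $x\xrightarrow{m}y=x+\mathbf e_p$. Fix $N$.

*Suppose $m$ is real.* Choose $N'>N$ with $i_{N'}=m$. The imaginary coordinates of $x$ and $y$ agree. So by Lemma 5, $y$ satisfies the four conditions at level $N'$. By Lemma 3(1), it satisfies them at level $N$.

*Suppose $m$ is imaginary.* By Lemma 3(2), none of the functions involved decreases from $x$ to $y$. It remains to check (c) at $k=p$, in the case where $p\le N$ is non-exempt and $x_p=0$.

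We have $\sigma_p(x)=0$. If $p^->0$, minimality of $p$ gives
$$
0>\sigma_{p^-}(x)=-\psi_p(x).
$$
If $p^-=0$, then $\lambda_m=0$, and the arrow condition gives
$$
0>\tau_m(x)=-\psi_p(x).
$$
In both cases $\psi_p(y)=\psi_p(x)>0$. Every other exponent $\varphi$ of $W_p^{(N)}$ satisfies $\varphi(y)\ge\varphi(x)+1\ge1$, by Lemma 3(3) and (d). This proves (c).

### Sufficiency

Let $y$ be supported in $\{1,\dots,N\}$ and satisfy (a)–(c) at level $N$. Since $t_k$ occurs in $Z_k^{(N)}$, condition (a) implies $y\ge0$. We use induction on $N+\sum y_k$.

If $N=0$, then $y=0$. If $y_N=0$, then $y$ satisfies the conditions at level $N-1$, by Lemma 3(1). So assume $y_N>0$ and put $m=i_N$. It suffices to find an arrow $x\xrightarrow{m}y$ such that $x$ is supported in $\{1,\dots,N\}$ and satisfies the conditions at level $N$.

*Suppose $m$ is imaginary.* Put $x=y-\mathbf e_N\ge0$. Among the polynomials of level $N$, only $Z_N^{(N)}=t_N$ involves $t_N$. So $x$ satisfies (a)–(c). The value $\sigma_N(x)=0$ is maximal in colour $m$.

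If $N$ is exempt, it is the first position of colour $m$, and $\tau_m(x)\le-\lambda_m<0$. Otherwise (c) gives $\psi_N(x)=\psi_N(y)>0$. Then $\tau_m(x)<0$, and $\sigma_k(x)<0$ for all $k<N$ of colour $m$. In either case $x\xrightarrow{m}y$.

*Suppose $m$ is real.* Let $p$ be the largest position maximizing $\sigma_k(y)$ among those of colour $m$. It exists and is at most $N$, because $\sigma_N(y)>0=\sigma_k(y)$ for $k>N$. Put $x=y-\mathbf e_p$.

In passing from $y$ to $x$, a form $\sigma_k$ of colour $m$ drops by $2$, $1$ or $0$ according as $k<p$, $k=p$ or $k>p$. Hence $p$ is the smallest maximizer for $x$.

Let $q$ be the first position of colour $m$. By (b) and Lemma 3(1),(4),
$$
\sigma_q(y)-\tau_m(y)=\lambda_m-y_q-\sum_{l<q}a_{m,i_l}y_l\ge0 .
$$
So $\sigma_p(y)\ge\tau_m(y)$, and therefore
$$
\sigma_p(x)=\sigma_p(y)-1>\tau_m(y)-2=\tau_m(x).
$$
Thus $x\xrightarrow{m}y$. Lemma 5 transfers every condition from $y$ to $x$, except (a) for $k=N$. That condition reads $x_N\ge0$, which holds. ∎

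### A consequence and two examples

**Corollary 6.** *We have $\Sigma(\lambda)+\Sigma(\mu)\subset\Sigma(\lambda+\mu)$. For $x\in X$ and $n\ge1$, we have $x\in\Sigma(\lambda)$ if and only if $nx\in\Sigma(n\lambda)$. In particular, $\Sigma(\lambda)$ is the set of lattice points of its convex hull.*

*Proof.* Each $[Q]$ is superadditive and positively homogeneous. A position that is non-exempt for $\lambda+\mu$ is non-exempt for both $\lambda$ and $\mu$. So the first two claims follow from Theorem A and (d). For the last, write a lattice point of the convex hull as a rational convex combination and clear denominators. ∎

**Example 7.** In type $A_3$, sequences beginning $(1,2,3,2,1,2)$ violate the positivity assumption [N]. Here $D_1^{(4)}=t_2t_4\partial_{t_1}$ and $D_2^{(5)}=t_3t_4^{-2}t_5\partial_{t_2}+t_5\partial_{t_4}$. Hence
$$
Z_1^{(6)}=t_1+\frac{t_2t_4}{t_5}+\frac{t_2}{t_6}+\frac{t_3}{t_4t_6}.
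$$
Condition (a) for $k=1$ reads $x_1\ge0$, $x_2+x_4\ge x_5$, $x_2\ge x_6$ and $x_3\ge x_4+x_6$.

**Example 8.** Let $A=\begin{pmatrix}2&-a\\-b&-c\end{pmatrix}$ with $a,b>0$ and $c\ge0$, and let $\mathbf i=(1,2,1,2,\dots)$. For large $N$,
$$
Z_{2k-1}=t_{2k-1}+t_{2k}^a/t_{2k+1},\qquad Z_{2k}=t_{2k},\qquad W_{2k}=Z_{2k-1}^{\,b},\qquad Y_1=t_1^{-1}.
$$
So $\Sigma(\lambda)$ is given by $x\ge0$, $x_1\le\lambda_1$ and $x_{2k+1}\le ax_{2k}$, together with
$$
x_{2k}>0\ \Longrightarrow\ x_{2k-1}>0\ \text{ and }\ x_{2k+1}<ax_{2k}\qquad(\text{for }k\ge2\text{, and for }k=1\text{ if }\lambda_2=0).
$$
This recovers [JKKS, Example 3.3]. It also corrects Example 4.3 of the arXiv version, which omits $x_3<ax_2$ when $\lambda_2=0$. For $a=1$ and $\lambda=(1,0)$, the point $(1,1,1,0,\dots)$ satisfies the conditions given there. But its weight $s_1(\lambda-\alpha_2)$ is not a weight of $V(\lambda)$.

Strict inequalities cannot be avoided in Theorem A. Here $\Sigma(\infty)$ contains $0$ and $(0,1,1,n,0,\dots)$ for all $n\ge0$, but not $\mathbf e_4$. So it is not the set of lattice points of any closed convex set.

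## 5. Trails in every Kac–Moody type

From now on $I$ is finite and all indices are real. Let $\mathfrak g^\vee$ be the Kac–Moody algebra of the transposed matrix. Its Chevalley generators $E_i,F_i,H_i$ satisfy $[H_j,F_i]=-a_{ij}F_i$. Let $L_i$ be its irreducible module with highest weight the fundamental weight $\omega_i$.

Let $v_\gamma\in L_i$ be a vector of extremal weight $\gamma$. Following [BZ], a *trail* along $(i_k,\dots,i_N)$ from $\gamma$ to $\gamma'$ is a tuple $c=(c_k,\dots,c_N)$ of nonnegative integers such that $F_{i_N}^{c_N}\cdots F_{i_k}^{c_k}v_\gamma$ is nonzero of weight $\gamma'$. Let $\gamma_l$ be the weight after step $l$, with $\gamma_{k-1}=\gamma$. Put
$$
\varphi_c=\sum_{l=k}^N\tfrac12(\gamma_{l-1}+\gamma_l)(H_{i_l})\,x_l=\sum_{l=k}^N\big(\gamma_{l-1}(H_{i_l})-c_l\big)x_l .
$$

For $x\in\Sigma(\infty)$, let $\varepsilon_i^*(x)$ be the least value of $\lambda_i$ among the $\lambda$ with $x\in\Sigma(\lambda)$. For symmetrizable $A$ this is Kashiwara's $\varepsilon_i^*$, because the image of $B(\lambda)$ in $B(\infty)$ is defined by the conditions $\varepsilon_i^*\le\lambda_i$ [K2, Proposition 8.2].

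**Theorem B.** *Let $(i_1,\dots,i_N)$ be a reduced word, and let $x\in X$ be supported in $\{1,\dots,N\}$.*

1. *We have $x\in\Sigma(\infty)$ if and only if $\varphi_c(x)\ge0$ for every $k\le N$ and every trail $c$ in $L_{i_k}$ along $(i_k,\dots,i_N)$ from $\omega_{i_k}$ to $s_{i_N}\cdots s_{i_{k+1}}\omega_{i_k}$.*
2. *In that case $\varepsilon_i^*(x)$ is the maximum of $0$ and the numbers $-\varphi_c(x)$, where $c$ runs over the trails in $L_i$ along $(i_1,\dots,i_N)$ from $s_i\omega_i$ to $s_{i_N}\cdots s_{i_1}\omega_i$.*

*Proof.* Fix $k\ge0$, where $k=0$ refers to a prepended letter $i_0=i$. We show that the exponents of $Z_k^{(N)}$ are exactly the forms $\varphi_c$ described in part 1.

Let $v\in L_{i_k}$ be a highest weight vector. Put $g_l=\exp(t_l^{-1}F_{i_l})\,t_l^{H_{i_l}}$, and
$$
u_n=g_n\cdots g_kv=\sum_c t^{\varphi_c}\,\frac{F_{i_n}^{c_n}}{c_n!}\cdots\frac{F_{i_k}^{c_k}}{c_k!}\,v,\qquad u_{k-1}=v .
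$$
The sum is finite because $L_{i_k}$ is integrable.

In the group $SL_2$ attached to $i_n$, the element $g_n$ is $\begin{pmatrix}t_n&0\\1&t_n^{-1}\end{pmatrix}$. Let $\bar s_{i_n}=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. Then
$$
E_jg_n=t_n^{-a_{j,i_n}}g_nE_j+\delta_{j,i_n}\frac{\partial g_n}{\partial t_n},\qquad g_n=e^{t_nE_{i_n}}\,\bar s_{i_n}\,e^{t_n^{-1}E_{i_n}}. \tag{2}
$$
For $j\ne i_n$ the first identity follows from the Chevalley relations. The remaining identities are checked by multiplying $2\times2$ matrices.

Comparing the first identity with (1) gives $D_j^{(n)}u_n=E_ju_n$ by induction on $n$. The derivations act on coefficients, so they commute with $E_j$. The second identity therefore gives
$$
u_n=e^{t_nE_{i_n}}\,\bar s_{i_n}\,T_nu_{n-1}.
$$

Let $\xi_k$ be the functional taking the coefficient of $v$, and put $\xi_n=\xi_{n-1}\circ\bar s_{i_n}^{-1}$. Then $\xi_n$ is a coordinate on the one-dimensional weight space of $\mu_n=s_{i_n}\cdots s_{i_{k+1}}\omega_{i_k}$, and it vanishes on the other weight spaces.

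Let $k<n\le N$, and let $\alpha$ be the weight of $E_{i_n}$. Since $(i_{k+1},\dots,i_n)$ is reduced, $\mu_n-\alpha$ is Weyl-conjugate to $\omega_{i_k}$ plus a positive root. So it is not a weight of $L_{i_k}$, and $\xi_nE_{i_n}=0$. Hence $\xi_n(u_n)=T_n\,\xi_{n-1}(u_{n-1})$. As $\xi_k(u_k)=t_k$, we obtain
$$
Z_k^{(N)}=\xi_N(u_N).
$$
The form $\varphi_c$ determines $c_k,c_{k+1},\dots$ successively, so no cancellation occurs. This proves the claim about exponents.

Part 1 now follows from Theorem A. For $k=0$, the exponent of $t_0$ is $1-c_0$. So the monomials of $Y_i^{(N)}$ correspond to the trails with $c_0=1$. Since $F_iv$ has weight $s_i\omega_i$, these are the trails of part 2, which then follows from condition (b). ∎

## 6. Adapted sequences and Kanakubo's conjecture

As in [Ka], assume now also that $A$ is symmetrizable and that $\mathbf i$ is *adapted*. This means that $i_k\ne i_{k+1}$, and that the letters $i$ and $j$ alternate in $\mathbf i$ whenever $a_{ij}<0$.

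Write $l\to k$ if $k<l<k^+$ and $a_{i_k,i_l}\ne0$. By alternation,
$$
l\to k\iff k^+\to l, \tag{3}
$$
since both say that the two colours are adjacent and $k<l<k^+<l^+$. Put
$$
\beta_k=\sigma_k-\sigma_{k^+}=x_k+x_{k^+}-\sum_{l:\,l\to k}|a_{i_k,i_l}|\,x_l .
$$
Consider two moves on linear forms:

* *lowering at $l$:* $\varphi\mapsto\varphi-\beta_l$, allowed if $\varphi_l>0$;
* *raising at $l$:* $\varphi\mapsto\varphi+\beta_{l^-}$, allowed if $\varphi_l<0$ and $l^->0$.

Let $\Xi_s$ be the set of forms obtained from $x_s$ by these moves. Each Nakashima–Zelevinsky operator $S_l$ is an iterate of one move. Their positivity assumption says that $\varphi_l\ge0$ whenever $l^-=0$, for all forms $\varphi$ generated from the coordinates by these operators.

Let $\mathcal M_s$ be the Nakajima–Kashiwara monomial crystal of $\mathfrak g^\vee$ generated by $t_s$ under the $\tilde f_i$. It realizes the crystal of $L_{i_s}$. We identify each monomial with its exponent. We use two known facts.

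* **[Ka, Lemma 3.2].** If $\tilde f_i\varphi\ne0$, it is obtained by a lowering move. If $\tilde e_i\varphi\ne0$, then $\tilde e_i$ acts at a position $l$ with $\varphi_l<0$, and it is the raising move at $l$ provided $l^->0$. If the last nonzero coefficient of colour $i$ is negative, then $\tilde e_i\varphi\ne0$.
* **[Ka, Theorem 2.5], after [NZ].** Suppose every $\varphi\in\bigcup_s\Xi_s$ has $\varphi_l\ge0$ whenever $l^-=0$. Then $\Sigma(\infty)$ is the set of $x\in X$ on which all these forms are nonnegative.

**Theorem C.** *Let $A$ be any symmetrizable generalized Cartan matrix and $\mathbf i$ any adapted sequence.*

1. *Every $\varphi\in\Xi_s$ has $\varphi_l\ge0$ whenever $l^-=0$. In particular, the positivity assumption holds.*
2. *$\Xi_s=\mathcal M_s$ for every $s$.*
3. *Kanakubo's conjecture holds:*
$$
\Sigma(\infty)=\Big\{x\in X:\ \varphi(x)\ge0\ \text{ for all }\varphi\in\bigcup_{s\ge1}\mathcal M_s\Big\}.
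$$

*Proof.* We realize the forms in $\Xi_s$ by dimension vectors of representations.

**Step 1: representations.** Put $K_i=\mathbb Q(z_i)$. For adjacent $i,j$, let $K_{ij}=K_{ji}=\mathbb Q(z)$, and embed $K_i$ and $K_j$ in it by $z_i=z^{|a_{ji}|}$ and $z_j=z^{|a_{ij}|}$. For a $K_j$-space $V$, regard $G_{ij}V=K_{ij}\otimes_{K_j}V$ as a $K_i$-space. The functor $G_{ij}$ is exact, and
$$
\dim_{K_i}G_{ij}V=|a_{ji}|\dim_{K_j}V.
$$
For a $K_i$-space $U$, the trace form identifies $\operatorname{Hom}_{K_i}(K_{ij},U)$ with $K_{ij}\otimes_{K_i}U$. This gives a natural adjunction
$$
\operatorname{Hom}_{K_i}(G_{ij}V,U)\cong\operatorname{Hom}_{K_j}(V,G_{ji}U).
$$

A *representation* consists of finite-dimensional $K_{i_l}$-spaces $V_l$ for $l\ge1$, almost all zero, and linear maps
$$
\rho_l:V_l\longrightarrow P_l:=\bigoplus_{k:\,l\to k}G_{i_l,i_k}V_k .
$$
By (3), $P_{k^+}=\bigoplus_{l:\,l\to k}G_{i_k,i_l}V_l$. So the adjoints of the components $V_l\to G_{i_l,i_k}V_k$ combine to a map $\pi_k:P_{k^+}\to V_k$.

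Fix $s$. Call a representation *admissible* if:

* $\pi_k\rho_{k^+}=0$ for all $k$;
* $\rho_l$ is injective for $l\ne s$;
* $\dim V_s\le1$.

In a nonzero admissible representation, the least $l$ with $V_l\ne0$ has $P_l=0$, so it equals $s$.

Put $d_l=\dim V_l$ and $d_0=0$, and define $\varphi^V=x_s-\sum_kd_k\beta_k$. Its coefficients are
$$
\varphi^V_l=\delta_{ls}+\dim P_l-d_l-d_{l^-}. \tag{4}
$$
In particular $\varphi_s^V=1-d_s\ge0$. The zero representation gives $x_s$. We show that the set of forms $\varphi^V$, with $V$ admissible, is closed under both moves.

**Step 2: lowering.** Suppose $\varphi_l^V>0$. If $l=s$, then $V=0$. The representation with $V_s=K_{i_s}$ and all other spaces zero then gives $x_s-\beta_s$.

If $l\ne s$, then $\rho_l$ identifies $V_l$ with a subspace of $\ker\pi_{l^-}$, where this kernel means $P_l$ if $l^-=0$. By (4),
$$
\dim\ker\pi_{l^-}\ge\dim P_l-d_{l^-}>d_l .
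$$
Enlarge $V_l$ by one dimension inside this kernel, and let the new $\rho_l$ be the inclusion. For each $n\to l$, compose the component $V_n\to G_{i_n,i_l}V_l$ with the inclusion induced by the enlargement.

Injectivity is preserved. The relation $\pi_{l^-}\rho_l=0$ holds by construction. By naturality of the adjunction, each new $\pi_k$ extends the old one. Each $\rho_n$ with $n\ne l$ still takes its old values, so the other relations persist. The result is admissible and gives $\varphi^V-\beta_l$.

**Step 3: raising.** Suppose $\varphi_l^V<0$. Then $l\ne s$, so $\rho_l$ is injective. By (4),
$$
d_{l^-}>\dim P_l-d_l\ge0 . \tag{5}
$$
In particular $k=l^-$ is positive. Since $\pi_k\rho_l=0$, the rank of $\pi_k$ is at most $\dim P_l-d_l<d_k$.

Replace $V_k$ by a hyperplane $V_k'$ containing the image of $\pi_k$, and restrict $\rho_k$ to it. By adjunction, each component $V_n\to G_{i_n,i_k}V_k$ factors through $G_{i_n,i_k}V_k'$. All the new maps are restrictions of the old ones. So the result is admissible, and it gives $\varphi^V+\beta_k$.

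**Step 4: conclusion.** Every $\varphi\in\Xi_s$ is therefore of the form $\varphi^V$. By (5), $\varphi_l<0$ forces $l^->0$. This proves part 1.

Since the $\tilde f_i$ are lowering moves, $\mathcal M_s\subset\Xi_s$. Conversely, write $\varphi\in\Xi_s$ as $x_s-\sum d_k\beta_k$ with all $d_k\ge0$. This expression is unique, because the $\beta_k$ are linearly independent. We use induction on $\sum d_k$.

If all $d_k=0$, then $\varphi=x_s\in\mathcal M_s$. Otherwise choose $k$ with $d_k>0$ and $k^+$ maximal. Since $s\le k$, the last variable occurring in $\varphi$ is $x_{k^+}$, and its coefficient is $-d_k<0$. Hence $\tilde e_{i_k}\varphi\ne0$. By part 1, it is obtained from $\varphi$ by a raising move. So it lies in $\Xi_s$ and has a smaller value of $\sum d_k$. By induction it lies in $\mathcal M_s$, and so does $\varphi=\tilde f_{i_k}\tilde e_{i_k}\varphi$. This proves part 2.

Part 3 follows from parts 1 and 2 and [Ka, Theorem 2.5]. ∎

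## References

* [BK] A. Berenstein, D. Kazhdan, *Geometric and unipotent crystals II*, Contemp. Math. 433 (2007), 13–88.
* [BZ] A. Berenstein, A. Zelevinsky, *Tensor product multiplicities, canonical bases and totally positive varieties*, Invent. Math. 143 (2001), 77–128.
* [DR] V. Dlab, C. M. Ringel, *The preprojective algebra of a modulated graph*, Lecture Notes in Math. 832 (1980).
* [FKKT] Z. Fan, S.-J. Kang, Y. R. Kim, B. Tong, *Abstract crystals for quantum Borcherds–Bozec algebras*, J. London Math. Soc. 104 (2021).
* [FR] E. Frenkel, N. Reshetikhin, *The q-characters of representations of quantum affine algebras and deformations of W-algebras*, Contemp. Math. 248 (1999).
* [J] A. Joseph, *Trails, S-graphs and identities in Demazure modules*, arXiv:1702.00243.
* [JKKS] K. Jeong, S.-J. Kang, M. Kashiwara, D.-U. Shin, *Abstract crystals for quantum generalized Kac–Moody algebras*, arXiv:math/0610714.
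* [JL] A. Joseph, P. Lamprou, *A Littelmann path model for crystals of generalized Kac–Moody algebras revisited*, arXiv:0804.1485.
* [K1] M. Kashiwara, *The crystal base and Littelmann's refined Demazure character formula*, Duke Math. J. 71 (1993).
* [K2] M. Kashiwara, *On crystal bases*, CMS Conf. Proc. 16 (1995).
* [Ka] Y. Kanakubo, *A conjecture on monomial realizations and polyhedral realizations for crystal bases*, arXiv:2503.06417.
* [KN] Y. Kanakubo, T. Nakashima, *Adapted sequence for polyhedral realization of crystal bases*, arXiv:1904.10919.
* [L] P. Littelmann, *Cones, crystals, and patterns*, Transform. Groups 3 (1998).
* [N] T. Nakashima, *Polyhedral realizations of crystal bases for integrable highest weight modules*, arXiv:math/9806085.
* [Nj] H. Nakajima, *t-analogs of q-characters of quantum affine algebras of type $A_n$, $D_n$*, Contemp. Math. 325 (2003).
* [NZ] T. Nakashima, A. Zelevinsky, *Polyhedral realizations of crystal bases for quantized Kac–Moody algebras*, arXiv:q-alg/9703045.
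* [S1] D.-U. Shin, *Polyhedral realization of crystal bases for generalized Kac–Moody algebras*, arXiv:math/0610711.
* [S2] D.-U. Shin, *Polyhedral realization of the highest weight crystals for generalized Kac–Moody algebras*, Trans. Amer. Math. Soc. 360 (2008), 6371–6387.
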